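\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bdy}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KP}{\mathbb{KP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\ph}{\mathrm{ph}}

\begin{document}
\title[Point Leaf Maximal Foliations up to Homeomorphism]{Point Leaf Maximal Foliations in Positive Curvature up to Homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

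\begin{abstract}
A closed, simply connected, positively curved $n$-manifold with a point leaf maximal singular Riemannian foliation is known to have the cohomology ring of a compact rank one symmetric space. We show that it is foliated homeomorphic to such a space whenever the leaves have dimension at most $n/2+1$. Only the leaf space needs to be positively curved, and in that generality the bound is optimal. We also give a positively curved example within this range which is not diffeomorphic to a symmetric space. The main new tool is higher Franz--Reidemeister torsion.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic results of the Grove Symmetry Program concerns isometric actions that are transitive on the normal spheres to a component of their fixed point set. Grove and Searle \cite{GS} proved that a closed, simply connected, positively curved manifold with such a \textit{fixed point homogeneous} action is diffeomorphic to a compact rank one symmetric space (CROSS).

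This condition can be phrased in terms of the orbits alone, so it makes sense for a singular Riemannian foliation (SRF). Moreno \cite{Mor} called the resulting foliations \textit{point leaf maximal}, and showed that a closed, simply connected, positively curved manifold carrying one has the cohomology ring of a CROSS. He obtained a diffeomorphism when the leaves are circles, and a homeomorphism when the manifold is a cohomology sphere or the leaf farthest from the point leaves is itself a point. In the remaining cases this \textit{soul leaf} is the base of a fibration of a sphere which need not be round. There are infinitely many topological types of such bases, and they are not distinguished by cohomology.

We show that the smoothness of the manifold along the point leaves rules out all but the expected one, provided there are enough point leaves. The standard foliations in the following statement are described in section \ref{SRFs}.

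\begin{mtheorem}
Let $\FF$ be a point leaf maximal SRF with $k$-dimensional regular leaves on a closed, simply connected $n$-manifold $M$. Suppose that $M$, or merely $M/\FF$, is positively curved.
\begin{enumerate}
\item[(i)] If $k\le n/2+1$, then $(M,\FF)$ is foliated homeomorphic to a CROSS with a standard foliation.
\item[(ii)] If $k\le 3$, then it is foliated diffeomorphic to one.
\item[(iii)] If $k\le n-2$, then $M$ is homotopy equivalent to a CROSS.
\end{enumerate}
\end{mtheorem}

The substance is in (i). The normal sphere bundle of the point leaves is linear, and it is also associated to a free action on a leaf. Computing its higher torsion from both descriptions determines the Pontryagin classes of $M$. The remaining obstructions are Kervaire invariants, which we remove using the homology of $QS^0$.

Neither the range nor the conclusion of (i) can be improved as stated:

\begin{theorem}[Sharpness]\
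\begin{enumerate}
\item[(a)] For each $n=8i+2\ge 26$, infinitely many pairwise non-homeomorphic closed, simply connected $n$-manifolds carry a point leaf maximal SRF with $k=n/2+2$ and positively curved leaf space.
\item[(b)] An exotic $10$-sphere carries a metric of positive sectional curvature with a point leaf maximal SRF for which $k=6=n/2+1$.
\end{enumerate}
\end{theorem}

By (b), the Grove--Searle theorem is false for foliations. Positive curvature on this sphere is due to Galaz-Garc\'ia \cite{GG}, who applied a construction of He, Liu and Yau \cite{HLY} to a model of Speran\c{c}a \cite{Sp}. What we add is the foliation. We do not claim that the manifolds in (a) are themselves positively curved, and we leave open whether $\sec M>0$ forces a homeomorphism when $k>n/2+1$.

Section \ref{Pre} collects the facts we need about foliations, higher torsion and surgery. In section \ref{Str} we describe $M$ as a quotient of a join, and in section \ref{sbmfd} we identify the soul leaf. The Main Theorem is deduced in section \ref{SC}, and section \ref{NSC} comments on nontrivial fundamental groups. The examples are constructed in section \ref{Ex}.

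\section{Preliminaries}\label{Pre}

\subsection{Singular Riemannian Foliations}\label{SRFs}
An SRF is a partition of a Riemannian manifold into connected submanifolds whose tangent spaces are spanned by smooth vector fields, such that a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. Our leaves are closed, and the regular ones have dimension $k\ge1$. The SRF is \textit{point leaf maximal} if, for some component $F_0$ of the set of point leaves, the small normal spheres to $F_0$ are leaves. Then $\dim F_0=n-k-1$.

Curvature of $M/\FF$ is meant in the sense of Alexandrov, and it is positive if $\sec M>0$. As in \cite{Mor}, we count an interval as positively curved. Our geometric input is the following.

\begin{theorem}[{Structure Theorem \cite{Mor}}]
Let $\FF$ be point leaf maximal on a closed, connected manifold $M$, with $M/\FF$ positively curved. There is a unique leaf $L_s$ farthest from $F_0$, and $M$ is foliated diffeomorphic to a union $D(L_s)\cup D(F_0)$ of normal disc bundles along their boundaries.
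\end{theorem}

We write $\ell+1$ for the codimension of $L_s$, and
\[\pi:\bdy D(L_s)=\bdy D(F_0)\longrightarrow F_0\]
for the projection. It is a linear $S^k$-bundle whose fibers are leaves.

\begin{definition}
In a simply connected CROSS, let $F_0$ be a point, a connected great subsphere or a projective subspace, of codimension at least two. The corresponding \textit{standard foliation} has as leaves the exponential images of the spheres about the origin in the normal spaces of $F_0$.
\end{definition}

\subsection{Higher Torsion}\label{Tor}
For a real vector bundle $\xi$, let $\ph_i(\xi)$ be the degree $4i$ part of $\frac12\mathrm{ch}(\xi\otimes\C)$. These classes determine the rational Pontryagin classes. A smooth bundle $E\to B$ of compact oriented manifolds, with $\pi_1(B)$ acting trivially on the homology of the fiber, has higher Franz--Reidemeister torsion classes $\tau_i(E)\in H^{4i}(B;\R)$ for $i\ge1$. They are natural, and so vanish on trivial bundles. We use the following properties, all found in \cite{Ig}.
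\begin{enumerate}
\item[(T1)] If $\xi$ is oriented of even rank, then $\tau_i(S(\xi))=c_i\,\ph_i(\xi)$, where $c_i=(-1)^{i+1}\zeta(2i+1)\neq0$.
\item[(T2)] If $E\to B$ has closed fibers and $\xi\to E$ is oriented of even rank, then the composite bundle $S(\xi)\to B$ has torsion $c_i\,\mathrm{tr}(\ph_i(\xi))$. Here $\mathrm{tr}(x)$ is the fiber integral of the product of $x$ with the vertical Euler class of $E$. (This is the transfer axiom combined with (T1).)
\item[(T3)] For a union along the vertical boundary, $\tau_i(E_1\cup E_2)=\tau_i(E_1)+\tau_i(E_2)-\tau_i(E_1\cap E_2)$. Also $\tau_i(E\times I)=\tau_i(E)$.
\item[(T4)] Let $C(D^N)$ be the concordance group. For large $N$, Hatcher's disc bundle is an element of $\pi_{4i}BC(D^N)$ with $\tau_i\ne0$.
\end{enumerate}

The next lemma is needed only for the examples.

\begin{lemma}[Disc Lemma]
Let $k\ge15$ be odd and let $q$ be even, with $2\le q\le k-5$. If $q\equiv2\pmod 4$, then $\pi_qB\Diff_\bdy(D^k)$ is finite. If $q=4i$, then $\tau_i:\pi_qB\Diff_\bdy(D^k)\to\R$ has finite kernel.
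\end{lemma}

\begin{proof}
These groups are finitely generated \cite{Kup}. By \cite[Theorem A]{KRW}, their ranks are $0$ and $1$ respectively, and $\pi_qB\Diff_\bdy(D^{k-1})\otimes\Q=0$. The fibration
\[B\Diff_\bdy(D^k)\to BC(D^{k-1})\to B\Diff_\bdy(D^{k-1})\]
shows that its first map is onto on $\pi_q\otimes\Q$. By \cite[Corollary B]{KRW}, the stabilization $C(D^{k-1})\to C(D^N)$ is rationally $(k-5)$-connected. So for $q=4i$, (T3) and (T4) show that $\tau_i$ is nonzero on our group of rank one.
\end{proof}

\subsection{Surgery}\label{Sur}
We refer to \cite{Wall,KS,MM} for the following facts. The rational Pontryagin classes, and hence the Hirzebruch class $\LL$, are defined for topological manifolds, and the signature theorem holds for them. A homotopy equivalence $f:X'\to X$ of closed smooth manifolds has a normal invariant $\eta(f):X\to G/O$. Its image in $\widetilde{KO}(X)$ is, up to sign, the difference of the tangent bundles. If $X$ is simply connected of even dimension and $\eta(f)$ becomes null-homotopic in $G/\Top$, then $f$ is homotopic to a homeomorphism (see \cite{FQ} for dimension four). The group $\pi_{4i}(G/\Top)=\Z$ is detected by the rational Pontryagin classes, and $\pi_{4i+2}(G/\Top)=\Z_2$ is detected by a Kervaire class in $H^{4i+2}(G/\Top;\Z_2)$.

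The identity component $SG$ of $G$ is homotopy equivalent to $Q_0S^0$. This lets us control Kervaire classes.

\begin{lemma}[Squaring Lemma]
If $t$ is odd, then every map $g:\CP^{2t}\to SG$ induces zero on $H^{2t}(-;\Z_2)$.
\end{lemma}

\begin{proof}
Let $A=H_*(Q_0S^0;\Z_2)$ with the loop product. The second page of its Bockstein spectral sequence is the tensor product
\[E^2=\Z_2[\,y^2\,]\otimes\Lambda[\,\beta_2(y^2)\,]\]
of a polynomial and an exterior algebra, where $y$ runs through a set of classes of positive even degree \cite[I, Theorem 4.13]{CLM}.

Define $V:A\to A$ by $\langle x,Vz\rangle=\langle x^2,z\rangle$. This is a ring homomorphism which vanishes in odd degrees. It also vanishes on the image of the first Bockstein, since $Sq^1(x^2)=0$. So it induces a ring homomorphism $E^2\to A$ which kills the exterior generators.

The class $z=g_*[\CP^{2t}]$ is the reduction of an integral class, so it defines a $\beta_2$-cycle in $E^2$. Let $z_0$ be its component in $\Z_2[\,y^2\,]$. The derivation $\beta_2$ raises the exterior degree by one, so $\beta_2z_0=0$. This says that all partial derivatives of $z_0$ in the variables $y^2$ vanish. Thus $z_0$ is a polynomial in the classes $y^4$, whose degrees are divisible by $8$. Since $z_0$ has degree $4t$, it is zero, and hence $Vz=0$. Therefore $(g^*x)^2=0$ for all $x\in H^{2t}(SG;\Z_2)$. In $\CP^{2t}$ this forces $g^*x=0$.
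\end{proof}

\section{Point Leaf Maximal SRFs}\label{PLM}
Throughout this section, $(M,\FF)$ is as in the Structure Theorem.

\subsection{Structure}\label{Str}
Although no group need act on $M$, there is usually one acting on a regular leaf.

\begin{lemma}[Join Lemma]
Suppose $\dim F_0>0$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $L_s$ is a point and $\pi$ is the Hopf map $S^{15}\to S^8$.
\item[(ii)] There is a compact group $U\subset O(\ell+1)$ acting freely on $S^\ell$, and a free smooth $U$-action on a manifold $P\cong S^k$, such that
\[D(L_s)=P\times_UD^{\ell+1},\qquad F_0=S^\ell/U,\]
and $\pi$ is the projection $P\times_US^\ell\to S^\ell/U$. The identity component of $U$ is trivial, or is the group of unit complex or quaternionic scalars.
\end{enumerate}
In case (ii), $M$ is foliated homeomorphic to $(P*S^\ell)/U$, foliated by the images of the sets $P\times\{v\}\times\{t\}$, and $\pi_1(M)\cong\pi_0(U)$.
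\end{lemma}

\begin{proof}
Let $h:S^\ell\to F_0$ be the restriction of $\pi$ to one normal sphere of $L_s$. Every leaf in $\bdy D(L_s)$ submerses onto $L_s$, so $h$ is a surjective submersion. The components of its fibers are the leaves of the infinitesimal foliation. Thus $h$ is the composite of a Riemannian submersion $S^\ell\to\widehat F$ from the round sphere, with connected fibers, and a finite covering $\widehat F\to F_0$. By \cite{GrGr,Wil}, the former is the identity or is congruent to a Hopf fibration.

Put $U=\{A\in O(\ell+1):h\circ A=h\}$. By the slice theorem \cite{MR}, there is a principal $U$-bundle $P\to L_s$ with $D(L_s)=P\times_UD^{\ell+1}$, such that the leaves in the boundary are the sets $P\times_Uh^{-1}(x)$. These are connected, so $U$ permutes the components of $h^{-1}(x)$ transitively.

The group $U$ acts on $\widehat F$ by deck transformations. So an element preserving one of these components lies in the subgroup $U_1$ which acts trivially on $\widehat F$, and $U_1$ has finite index. If $\widehat F=S^\ell$, then $U_1$ is trivial. In the Hopf cases, an element of $U_1$ preserves the coordinate lines and the graphs of all left multiplications between them. It therefore acts on each coordinate by one and the same map, which commutes with left multiplications. This gives $U_1=S^1$, $S^3$ or $\{\pm1\}$ in the complex, quaternionic or octonionic case.

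In the octonionic case $U$ is finite, so the leaf $S^k$ is covered by the product of $S^7$ with a component of $P$. This forces $\dim P=0$, and we have (i). In the other cases $U$ acts simply transitively on each fiber of $h$. Hence $P\cong P\times_Uh^{-1}(x)\cong S^k$, and we have (ii).

Finally, $D(F_0)$ is the mapping cylinder of $\pi$, which is $\mathrm{Cone}(P)\times_US^\ell$. So $M$ is the quotient of the simply connected space $P*S^\ell$ by a free action of $U$.
\end{proof}

\subsection{The Submanifolds $F_0$ and $L_s$}\label{sbmfd}
Suppose now that we are in case (ii), and that $U$ is the group of unit scalars of $\K=\C$ or $\mathbb H$. Write
\[d=\dim_\R\K,\qquad F_0=\KP^m,\qquad \dim L_s=dj,\qquad r=j+m+1.\]
Thus $n=dr$ and $k=d(j+1)-1$. Let $\lambda$ denote the canonical line bundle over any projective space, regarded as a real bundle of rank $d$. For a $U$-manifold $X$, let $E_m(X)$ be the bundle $X\times_US(\K^{m+1})\to\KP^m$.

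The bundle $P\to L_s$ is classified by a smooth map $f_j:L_s\to\KP^j$. By the Gysin sequence this is a cohomology isomorphism. Since $L_s$ is simply connected, it is a homotopy equivalence. It is covered by an equivariant homotopy equivalence $P\to S(\K^{j+1})$. Taking joins, as in the classical suspension of fake projective spaces \cite[\S14]{Wall}, we get homotopy equivalences
\begin{equation}\label{ft}
f_t:M_t=\big(P*S(\K^{t-j})\big)/U\longrightarrow\KP^t,\qquad j\le t\le r.
\end{equation}
Here $M_j=L_s$ and $M_r=M$. Each $M_t$ is a topological manifold, and it has a neighborhood in $M$ homeomorphic to the total space of $(r-t)f_t^*\lambda$.

The key point is that the torsion of $E_m(P)$ does not depend on the action. For analytic torsion, this phenomenon goes back to Bunke \cite{Bun}.

\begin{lemma}[Torsion Lemma]
For any free smooth $U$-action on a homotopy sphere $P$ of dimension $d(j+1)-1$,
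\[\tau_i(E_m(P))=c_i\,(j+1)\,\ph_i(\lambda).\]
Consequently, the normal bundle $\nu F_0$ has the same rational Pontryagin classes as $(j+1)\lambda$.
\end{lemma}

\begin{proof}
Put $L=P/U$. Consider the principal $(U\times U)$-bundle
\[P\times S(\K^{m+1})\to L\times\KP^m,\]
and let $\xi$ be the vector bundle associated to the representation $(g,h)z=gzh^{-1}$ on $\K$. The unit sphere of this representation is $(U\times U)/\Delta U$, so $S(\xi)=E_m(P)$. The restriction of $\xi$ to $\{pt\}\times\KP^m$ is isomorphic to $\lambda$.

For the trivial bundle $L\times\KP^m\to\KP^m$, the map $\mathrm{tr}$ is $\chi(L)=j+1$ times restriction to $\{pt\}\times\KP^m$. The formula now follows from (T2). In our situation $E_m(P)\cong S(\nu F_0)$ as smooth bundles, and $\nu F_0$ has even rank. So (T1) gives $\ph_i(\nu F_0)=(j+1)\ph_i(\lambda)$.
\end{proof}

\begin{theorem}[Soul Leaf Theorem]
Suppose that
\begin{equation}\label{star}
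\text{no multiple of $4$ lies strictly between $\dim F_0$ and a larger $\dim L_s$,}\tag{$*$}
\end{equation}
that is, there is no integer $i$ with $dm<4i<dj$. Then $f_j:L_s\to\KP^j$ is homotopic to a homeomorphism, and $(M,\FF)$ is foliated homeomorphic to $\KP^r$ with a standard foliation.
\end{theorem}

\begin{proof}
Define $u\in H^{4*}(\KP^r;\Q)$ by $\LL(M)=f_r^*(\LL(\KP^r)\,u)$. We first show that $u=1$.

The map $f_r$ identifies $F_0$ with a subspace $\KP^m$, whose normal bundle is $(j+1)\lambda$. By the Torsion Lemma, $u$ restricts to $1$ on this subspace. So $u-1$ vanishes in degrees at most $dm$. By \eqref{star}, a lowest nonzero term of $u-1$ would have degree $dt$ for some $t$ with $j\le t\le r$. The normal bundle of $M_t$ is pulled back from that of $\KP^t$, so $\LL(M_t)=f_t^*(\LL(\KP^t)\,u)$. With compatible orientations, $M_t$ and $\KP^t$ have the same signature. Hence
\[\big\langle\LL(\KP^t)(u-1),[\KP^t]\big\rangle=0.\]
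This says that the term in question is zero. Thus $u=1$.

Let $\eta=\eta(f_r):\KP^r\to G/O$. We have just shown that its underlying vector bundle has trivial rational Pontryagin classes. The preimage of $\KP^j$ under $f_r$ is $L_s$, and $f_r$ is a smooth bundle map near $L_s$. So $\eta$ restricts on $\KP^j$ to $\eta(f_j)$.

We show by induction on $t\le j$ that $\eta|_{\KP^t}$ is null-homotopic in $G/\Top$. If this holds for $t-1$, then the map $\KP^t\to G/\Top$ factors through an element $\gamma\in\pi_{dt}(G/\Top)$. If $4$ divides $dt$, then $\gamma=0$ because the Pontryagin classes vanish.

Otherwise $\K=\C$ and $t$ is odd. Then $2t-2$ is a multiple of $4$ which is less than $2j$, so \eqref{star} gives $m\ge t-1$. Hence $r\ge2t$. The group $\widetilde{KO}(\CP^{2t})$ is torsion free \cite{Fu}, so it is detected by rational Pontryagin classes. Therefore $\eta|_{\CP^{2t}}$ is trivial in $BO$ and lifts to $SG$. By the Squaring Lemma, the Kervaire class of degree $2t$ pulls back to zero. So again $\gamma=0$.

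It follows that $f_j$ is homotopic to a homeomorphism. This homeomorphism also classifies $P$, so it is covered by an equivariant homeomorphism $P\to S(\K^{j+1})$. Its join with the identity of $S^\ell$ descends to the required foliated homeomorphism.
\end{proof}

\subsection{The Simply Connected Case}\label{SC}

\begin{proof}[Proof of the Main Theorem]
Suppose first that $k\le n-2$, so that $\dim F_0>0$. In case (i) of the Join Lemma, $M$ is the mapping cone of the Hopf map, and so is foliated homeomorphic to the standard $\mathbb{OP}^2$. In case (ii), $U$ is connected. If it is trivial, then $M$ is foliated homeomorphic to $S^k*S^\ell$. (These two cases are already in \cite{Mor}.) Otherwise \eqref{ft} gives $M\simeq\KP^r$, which proves (iii).

The inequality $k\le n/2+1$ reads $j\le m+1$ for $\K=\C$, and $j\le m$ for $\K=\mathbb H$. Either implies \eqref{star}. So the Soul Leaf Theorem proves (i) when $k\le n-2$. If $k=n-1$, the inequality gives $k\le3$. It therefore remains to prove (ii).

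Let $k\le3$. We claim that $D(L_s)$ is foliated diffeomorphic to the corresponding tube of a standard foliation. If $\dim F_0>0$, then $U$ is trivial, or $L_s$ is a point, or $P\to L_s$ is a circle bundle $S^3\to S^2$. Each of these actions is smoothly equivalent to the linear one, which gives the claim. If $F_0$ is a point, then $M$ is the mapping cone of the $S^\ell$-bundle $S^k\to L_s$. Here $\ell\ge1$, since otherwise $\pi_1(M)=\Z_2$. So $L_s$ is simply connected. Either it is a point, or the bundle is the Hopf bundle $S^3\to S^2$, and the claim holds again.

On the boundary, this diffeomorphism is a smooth isomorphism between two linear $S^k$-bundles over $F_0$. For $k\le3$ the inclusion $O(k+1)\to\Diff(S^k)$ is a homotopy equivalence \cite{Sm,Hat}. So the isomorphism is fiberwise isotopic to a linear isometry. Use the isotopy on a collar in $D(F_0)$, and the linear map on the rest. This extension takes normal spheres to normal spheres, so it is foliated.
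\end{proof}

\subsection{The Non-simply Connected Case}\label{NSC}
If $M$ is positively curved, its universal cover is closed and the lifted foliation is point leaf maximal. So we have the following.

\begin{cor}
Let $M^n$ be closed, connected and positively curved, with a point leaf maximal SRF such that $k\le n/2+1$. Then its universal cover is foliated homeomorphic to a CROSS with a standard foliation. In particular, in this range the cohomology complex projective spaces whose $\Z_2$-quotients appear in \cite{Mor} are homeomorphic to $\CP^{n/2}$.
\end{cor}

\begin{rmk}
It is also stated in \cite{Mor} that $M$ is homeomorphic to a spherical space form when it is covered by a sphere. For finite $U$, the Join Lemma reduces this to a question about the action on $P$, which is not known to be linear. We neither use nor reprove that statement.
\end{rmk}

\section{Examples}\label{Ex}

\subsection{Fake Projective Spaces}
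We keep the notation $\K$, $d$, $U$, $E_m$ of section \ref{sbmfd}. Apart from small values of $j$, condition \eqref{star} is exactly what is needed.

\begin{theorem}
Let $m\ge1$ and $dj>12$, and suppose that $dm<4i<dj$ for some integer $i$. Then infinitely many pairwise non-homeomorphic closed, simply connected manifolds carry a point leaf maximal SRF with $F_0=\KP^m$, with $\dim L_s=dj$, and with leaf space of curvature at least $1$.
\end{theorem}

Part (a) of the Sharpness Theorem is the case $\K=\C$, $j=2i+1$, $m=2i-1$.

Let $c\ge12$ be the largest multiple of $4$ less than $dj$, and put $m_0=c/d-1$. Then $m\le m_0$. Write $k=d(j+1)-1=a+c$, so that $a\in\{3,5,7\}$. The splitting $\K^{j+1}=\R^{a+1}\oplus\R^c$ into $\K$-subspaces gives an invariant decomposition $S^k=A\cup_YB$, where
\[A=S^a\times D^c,\qquad B=D^{a+1}\times S^{c-1},\qquad Y=S^a\times S^{c-1}.\]
We will reglue along $Y$.

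\begin{claim}\label{c1}
There is an equivariant diffeomorphism $\psi$ of $Y$ with the following property. For all $N\ge0$, the manifold $P_N=A\cup_{\psi^N}B$ is a homotopy sphere, and there is a homotopy equivalence $P_N/U\to\KP^j$ under which
\[\ph_{c/4}(P_N/U)=\ph_{c/4}(\KP^j)+N\delta,\qquad\delta\ne0.\]
\end{claim}

\begin{proof}[Proof of claim]
Let $Z=Y/U$, a simply connected hypersurface of $\KP^j$. Both $A/U$ and $B/U$ retract to projective spaces of dimension less than $c$. So $H^c(Z\times I,\bdy;\Q)\to H^c(\KP^j;\Q)$ is onto. Consider the smooth surgery sequence relative to the boundary,
\[\mathcal S_\bdy(Z\times I)\to[(Z\times I)/\bdy,\,G/O]\to L_{dj}(\Z).\]
It is an exact sequence of groups under stacking. Rationally, the classes $\ph_i$ identify the middle term with $H^{4*}(Z\times I,\bdy;\Q)$. Choose an element whose component of degree $c$ has nonzero image in $H^c(\KP^j;\Q)$. After passing to a multiple and, if $4$ divides $dj$, changing it on the top cell, its surgery obstruction vanishes.

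By the $h$-cobordism theorem, the resulting structure is given by a diffeomorphism of $Z$ with a homotopy to the identity. The homotopy provides a lift to an equivariant diffeomorphism $\psi$ of $Y$. Inserting $N$ copies of this structure in a collar of $Z$ gives the homotopy equivalence and the formula. Finally, $P_N$ is the pullback of $S^k\to\KP^j$, so it is a homotopy sphere.
\end{proof}

In the next three claims we write $E=E_{m_0}$. The base $\KP^{m_0}$ has dimension $c-d$, which is at most $c-2$ and at most $k-5$.

\begin{claim}\label{c2}
The smooth bundles $E(P_N)$ fall into finitely many isomorphism classes.
\end{claim}

\begin{proof}[Proof of claim]
Since $S(\K^{m_0+1})=S^{c-1}$, the bundle $E(B)$ has the section $[v]\mapsto[(0,v),v]$. Fix a linear disc bundle $D$ around it. The complement of the interior of $D$ in $E(P_N)$ is a bundle of $k$-discs whose boundary is identified with $\bdy D$.

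Such bundles are classified by sections of a fibration over $\KP^{m_0}$, whose fiber is the homotopy fiber of $B\Diff(D^k)\to B\Diff(S^{k-1})$. This fiber has one component for each of the finitely many oriented homotopy $k$-spheres, and each component is equivalent to $B\Diff_\bdy(D^k)$. Gluing $D$ back in defines classes $\tau_i$ on the total space of the fibration. By (T3), they restrict on each component of the fiber to the torsion of disc bundles. By the Torsion Lemma, their pullbacks under our sections do not depend on $N$.

The extensions of a given section from $\KP^{t-1}$ to $\KP^t$, up to relative homotopy, are permuted transitively by $\pi_{dt}B\Diff_\bdy(D^k)$. If $dt=4i$, an element $\gamma$ changes the value of $\tau_i$ on $[\KP^t]$ by $\tau_i(\gamma)$. So by the Disc Lemma, only finitely many extensions have the prescribed torsion. The claim follows by induction on $t$.
\end{proof}

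Let $\Gamma$ be the group of isotopy classes of smooth automorphisms of the bundle $E(Y)$ over the identity. Let $\Gamma_A$ and $\Gamma_B$ be the subgroups of those which extend over $E(A)$ and $E(B)$. We also write $\psi$ for the element of $\Gamma$ that it induces.

\begin{claim}\label{c3}
$E(P_N)\cong E(P_{N'})$ if and only if $\Gamma_B\psi^N\Gamma_A=\Gamma_B\psi^{N'}\Gamma_A$.
\end{claim}

\begin{proof}[Proof of claim]
Equal double cosets clearly give isomorphic bundles. For the converse, we use Budney's theorem \cite{Bud} that, up to homotopy, $\Emb(S^a,S^k)$ fibers over $SO(k+1)/SO(c)$ with $(2k-3a-4)$-connected fiber. As $c\ge a+2$, this space is $(c-2)$-connected. By general position, deleting a point from the target does not change its homotopy groups in degrees at most $c-2$. A punctured homotopy $k$-sphere is diffeomorphic to $\R^k$, so $\Emb(S^a,P_{N'})$ is also $(c-2)$-connected.

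Hence any two fiberwise embeddings of $E(S^a)$ in $E(P_{N'})$ are fiberwise isotopic. By isotopy extension and the uniqueness of tubular neighborhoods, an isomorphism $E(P_N)\to E(P_{N'})$ can be deformed to preserve $E(A)$. It then preserves $E(B)$ as well, and its two restrictions identify the double cosets.
\end{proof}

\begin{claim}\label{c4}
There is $N_0\ge1$ such that $E(P_N)\cong E(S^k)$ whenever $N_0$ divides $N$.
\end{claim}

\begin{proof}[Proof of claim]
We first check that $\Gamma$ is polycyclic-by-finite. This property passes to subgroups, quotients and extensions. Since $Y$ is a product of two odd spheres of different dimensions, it has only finitely many homotopy classes of self-equivalences. By Cerf's theorem \cite{Cerf}, the subgroup of $\pi_0\Diff(Y)$ of classes homotopic to the identity is a quotient of $\mathcal S_\bdy(Y\times I)$. The latter is polycyclic by the surgery sequence. So $\pi_0\Diff(Y)$ is polycyclic-by-finite. The groups $\pi_q\Diff(Y)$, $q\ge1$, are finitely generated, because $Y$ is closed and simply connected of even dimension at least six \cite{BKK}. Restriction to the skeleta of the base gives a finite filtration of $\Gamma$ by subquotients of the groups $\pi_q\Diff(Y)$, $q\geq 0$. So $\Gamma$ is polycyclic-by-finite.

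By a theorem of Lennox and Wilson \cite{LW}, a product of two subgroups of such a group is closed in the profinite topology. Hence so is every double coset. By Claims \ref{c2} and \ref{c3}, the powers $\psi^N$ meet only finitely many double cosets. The union of those other than $\Gamma_B\Gamma_A$ is closed and misses the identity. It therefore misses a normal subgroup of finite index. Take $N_0$ to be that index.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $N_0$ divide $N$. Restricting Claim \ref{c4} to $\KP^m$, we identify $E_m(P_N)$ with the sphere bundle of $\nu=(j+1)\lambda$. With $\ell+1=d(m+1)$, form the smooth manifold
\[M^{(N)}=(P_N\times_UD^{\ell+1})\cup D(\nu).\]
It is homeomorphic to $(P_N*S^\ell)/U$, and so is homotopy equivalent to $\KP^{j+m+1}$. It contains $L_s=P_N/U$ with normal bundle the pullback of $(m+1)\lambda$. By Claim \ref{c1}, the class $\ph_{c/4}(M^{(N)})$, as a multiple of an integral generator, is a nonconstant affine function of $N$. So infinitely many homeomorphism types occur.

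Partition $M^{(N)}$ as in the Join Lemma. This is a singular foliation whose leaf space is $X=S^{\ell+1}_+/U$, where $S^{\ell+1}_+$ is the closed unit hemisphere. If $s$ is the distance to $\bdy X=F_0$, the metric of $X$ is $ds^2+\cos^2\!s\;g_{F_0}$. We construct a metric on $M^{(N)}$ which induces it.

The complement of $F_0$ is $P_N\times_U\mathrm{int}\,S^{\ell+1}_+$. Give it the quotient of a product metric, using any invariant metric on $P_N$. The partition is then an SRF, being the quotient of a product of two SRFs.

Identify the complement of $L_s$ with $\{v\in\nu:|v|<\pi/2\}$, so that $s=|v|$, and choose a metric connection on $\nu$. Use the Euclidean metric on the fibers and $\cos^2|v|\;g_{F_0}$ on the horizontal spaces. Along a geodesic, the second covariant derivative $v''$ is a multiple of $v$, so $v\wedge v'$ is parallel. The geodesic is orthogonal to a leaf exactly when $v\wedge v'=0$, so we again have an SRF.

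On the overlap, both metrics make the projection to $X$ a Riemannian submersion. This property is preserved by convex combinations of the dual metrics. Patching the dual metrics with a partition of unity gives a point leaf maximal SRF on $M^{(N)}$ with leaf space $X$, which has curvature at least $1$.
\end{proof}

\subsection{An Exotic Sphere}
We prove part (b) of the Sharpness Theorem. The metric is a variant of those in \cite{HLY,GG}. We define it in one piece, so that no smoothing is needed which might disturb the foliation.

Let $S^3$ act on $\R^{11}=\mathrm{Im}\,\mathbb H\oplus\mathbb H\oplus\mathbb H$ by $\rho(q)(p,x,y)=(p,qx,qy\bar q)$. It fixes a subspace $\R^4$, and so acts through the group $SO(7)$ of the complement. Speran\c{c}a \cite{Sp} constructed a principal $S^3$-bundle $W\to S^{10}$ with a second, commuting, free $S^3$-action $\star$ covering $\rho$, such that $\Sigma=W/\star$ is an exotic sphere. Choose antipodal poles in $\R^4$. Over the complement of either pole there is a trivialization in which $q\star(z,g)=(\rho(q)z,qg)$ \cite[\S3]{GG}.

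Let $Q$ be the unit round metric of $S^3$. Consider metrics
\[g_B=dt^2+w(t)^2g_{S^9},\qquad g_W=g_B+f(t)^2Q(\theta,\theta),\qquad 0\le t\le t_1,\]
on $S^{10}$ and $W$, where $w=\sin t$ on $[0,\pi/2]$. Here $\theta$ is a fixed $\star$-invariant connection, which interpolates between the two product connections over the band $\pi/6\le t\le\pi/4$.

Every such metric gives $\Sigma$ a point leaf maximal SRF. Indeed, $SO(7)$ acts isometrically on $(S^{10},g_B)$, and the preimages in $W$ of its orbits are $\star$-invariant. So they partition $\Sigma$. In the charts $[z,g]\mapsto\rho(g)^{-1}z$ of $\Sigma$, the leaves are again the $SO(7)$-orbits. They consist of a $3$-sphere of points, and $6$-spheres. A geodesic orthogonal to a leaf lifts to a geodesic of $W$ which is horizontal for both projections, and whose image in $S^{10}$ is orthogonal to the orbits. So it stays orthogonal to the leaves.

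By O'Neill's formula, it remains to make the $\star$-horizontal planes of $W$ positively curved. Fix a smooth even function $\chi\ge0$ on $[-1,1]$ which vanishes near $\pm1$, is nonincreasing on $[0,1]$, and satisfies $\chi>0$ and $\chi'<0$ on $[\cos\frac\pi4,\cos\frac\pi6]$. Put
\[f^2=\epsilon e^{\epsilon\varphi},\qquad\varphi'=-\Lambda\,\chi(w'),\qquad\varphi(0)=0.\]
We choose $\Lambda$, then the rest of $w$, and then $\epsilon$.

Over the band we use \cite[Proposition 3.1]{HLY}: given a connection $\theta$ on a principal $S^3$-bundle over a compact, positively curved base, possibly with boundary, there is $\Lambda_0$ such that if $\mathrm{Hess}\,\varphi\le-\Lambda_0g_B$, then $g_B+\epsilon e^{\epsilon\varphi}Q(\theta,\theta)$ is positively curved for all small $\epsilon$. On our band, the eigenvalues of $\mathrm{Hess}\,\varphi$ are $\Lambda\chi'(\cos t)\sin t$ and $-\Lambda\chi(\cos t)\cot t$. So we can fix $\Lambda$ large enough for this to apply.

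Given $\sigma>0$, extend $w$ so that $w''<0$ on $(0,t_1)$, the metric $g_B$ closes up in a round cap at $t_1$, and $w^3|w'|\le\sigma$ wherever $w'\le0$. For this, keep $|w'|\le\sigma$ until $w^3<\sigma$, and only then let the slope decrease to $-1$. We have $|\chi'(x)|\le C|x|$ and $\chi(x)\le C(1-x^2)$ for some $C$. So for small $\sigma$,
\begin{equation}\label{ineq}
-\frac{w''}{w}>2w^2\varphi'',\qquad\frac{1-w'^2}{w^2}>4ww'\varphi'
\end{equation}
wherever $w'\le0$. These inequalities also hold where $w'\ge0$, since the right sides are then nonpositive.

Near the poles $f$ is constant, and horizontal planes project injectively to a round cap. So they are positively curved. Elsewhere off the band, $g_W$ is a doubly warped product. A horizontal vector has the form $b\,\bdy_t+X+TX$, with $X$ tangent to $S^9$ and $TX$ tangent to $S^3$. The map $T$ is linear, and $\|T\|\le2w/f$ because the action fields of unit vectors under $\rho$ have length at most $2$ on the unit sphere. A horizontal plane has a basis $b\,\bdy_t+X+TX$, $Y+TY$ with $X\perp Y$. Its unnormalized curvature is
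\begin{align*}
&b^2\Big(-\frac{w''}{w}|Y|^2-\frac{f''}{f}|TY|^2\Big)+\frac{1-f'^2}{f^2}|TX\wedge TY|^2\\
&\quad+\frac{1-w'^2}{w^2}|X|^2|Y|^2-\frac{w'f'}{wf}\big(|X|^2|TY|^2+|Y|^2|TX|^2\big).
\end{align*}
As $\epsilon\to0$, we have uniformly
\[f'\to0,\qquad\frac{4w^2}{f^2}\cdot\frac{f''}{f}\to2w^2\varphi'',\qquad\frac{8w^2}{f^2}\cdot\frac{w'f'}{wf}\to4ww'\varphi'.\]
The left sides of \eqref{ineq} are positive, so \eqref{ineq} shows that the curvature is positive for small $\epsilon$. This completes the proof.\qed

\end{document}
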